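# OPTIMAL ELECTROMAGNETIC CIRCUITS FOR THE DETECTION OF GRAVITATIONAL WAVES

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine how strongly a freely falling circuit carrying static charges or persistent currents can couple to long gravitational waves. The coupling is the signal energy per unit stored energy and unit squared amplitude, averaged over directions and polarizations. It equals 1/5 for the two-condenser detector of Fortini, Montanari, Ortolan and Schäfer. Its supremum over all geometries is 4/15 for condensers in vacuo, 7/15 for air-core coils, $4K/(6K+9)$ for condensers with dielectric constant at most $K$, and 2/3 for all circuits. Each value is approached by an explicit circuit whose response is the same for every direction and polarization. For coils with cores of bounded permeability the optimum is found to within 3%. For a source of known direction it is found exactly in all these classes.

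## 1. Introduction

A gravitational wave changes the capacitances and inductances of a circuit. If the circuit holds static charges or currents, the change acts as a generator at the frequency of the wave. Fortini, Montanari, Ortolan and Schäfer [1], extending an idea of Mours and Yvert [2], gave the theory of this effect for freely falling conductors. They proposed a detector made of two charged plane condensers at right angles, and suggested that other arrangements, such as many condensers, might do better.

Circuits have since become candidates for searches at high frequency. Pickup loops adapted to the symmetry of the wave have been designed for axion experiments [3], and large magnets have been proposed as antennas [4]. The validity of free fall has been examined in [5,6]. The general sensitivity limits of [7,8] are governed by the stored energy, but do not solve the problem of the best geometry. For microwave cavities that problem has recently been treated numerically in a two-dimensional model [9]. To our knowledge the largest sky-averaged coupling of a circuit has not been determined.

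Our aim is to find this optimum under the hypotheses of [1], for any number and shape of conductors and any distribution of matter. We obtain upper bounds and circuits which approach them. At equal stored energy, temperature and quality factor, the mean squared signal-to-noise ratio of [1] can be multiplied by 7/3 without matter and by 10/3 with it, and by no more. These two gains are beyond the reach of every circuit with a single output.

Two ideas are borrowed. The comparison with a homogeneous medium in Sect. 3 comes from the theory of composites [10]. The use of a sphere, or of the six axes of an icosahedron, to obtain an isotropic response comes from mechanical antennas [11].

Sect. 2 reduces the performance of a circuit to one quadratic form, and Sect. 3 bounds that form. Sect. 4 constructs the optimal circuits in vacuo and Sect. 5 those containing matter. Sect. 6 collects the results and discusses their scope.

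## 2. Biased Circuits in the Field of a Gravitational Wave

We use SI units and the hypotheses of [1]. The device is small compared with the wavelength, so that in transverse-traceless (TT) coordinates

$$ds^2=-c^2dt^2+g_{ij}dx^idx^j,\qquad g_{ij}=\delta_{ij}+h_{ij}(t),$$

with $h$ symmetric and traceless. Conductors and media fall freely, and so keep fixed coordinates. The media have scalar constants which the wave does not alter. We let these depend on position, with $1\le\varepsilon(\mathbf x)\le K$ for condensers and $1\le\mu(\mathbf x)\le K$ for coils.

The bias consists of static charges and persistent currents, so the modulation of resistances has no effect at first order in $h$. The kinetic energy of the persistent currents is neglected against their magnetic energy.

The capacitance and inductance matrices are defined by

$$\tfrac12V^TCV=\min\frac{\varepsilon_0}{2}\int\varepsilon\sqrt g\,g^{ij}\partial_i\phi\,\partial_j\phi\,d^3x,\qquad
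\tfrac12\Phi^TL^{-1}\Phi=\min\frac1{2\mu_0}\int\frac{g_{ij}B^iB^j}{\mu\sqrt g}\,d^3x. \tag{2.1}$$

In the first minimum $\phi=V_a$ on conductor $a$, and $\phi$ vanishes at infinity. In the second $\mathbf B=\operatorname{curl}\mathbf A$ and $\int\mathbf J_a\cdot\mathbf A\,d^3x=\Phi_a$, where $\mathbf J_a$ is the current density of winding $a$ at unit current. Superconducting shields add the condition $\mathbf B=0$ in their interior.

Let $\mathbf F$ stand for $\mathbf E$ or $\mathbf B$, and define

$$(\mathbf F,\mathbf F')=\int w\,\mathbf F\cdot\mathbf F'\,d^3x,\qquad w=\varepsilon_0\varepsilon\quad\text{or}\quad w=\frac1{\mu_0\mu}. \tag{2.2}$$

If a circuit has both kinds of bias, the two products are added. Let $\mathbf E_a$ and $\mathbf B_a$ be the flat-space fields for unit potential or unit current at terminal $a$. The admissible fields in (2.1) do not depend on $h$. The first-order change of each minimum is therefore found by varying the integrand at the unperturbed minimizer. Since $\sqrt g=1+O(h^2)$,

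$$C_{ab}=(\mathbf E_a,\mathbf E_b)-(\mathbf E_a,h\mathbf E_b),\qquad L_{ab}=(\mathbf B_a,\mathbf B_b)-(\mathbf B_a,h\mathbf B_b). \tag{2.3}$$

For a thin plane condenser of normal $\mathbf n$ this gives $\delta C/C=-\mathbf n\cdot h\mathbf n$, in agreement with eq. (6.37) of [1].

Let $\mathbf F_0$ be the bias field and $U=\frac12\|\mathbf F_0\|^2$ the stored energy. We call *ports* the combinations of terminals joined to the read-out network. The remaining combinations are held at fixed potential or current, or are left at fixed charge or flux. The fields obtained by exciting the ports under these conditions span a space $\mathcal X$, with orthogonal projector $\Pi$.

We call the circuit *balanced* if $\mathbf F_0\perp\mathcal X$. Its ports then carry no static voltage or current, and a passive network can be attached without discharging it. The detector of [1] is balanced, and so are all the static designs below.

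Choose an orthonormal basis $\mathbf F_a$ ($a\ge1$) of $\mathcal X$, and let $\chi_a$ be the corresponding normalized port voltages or currents. By (2.3) the charge or flux supplied to port $a$ is $\chi_a-f_a$, where $f_a=(\mathbf F_a,h\mathbf F_0)$. Near the working frequency $\omega$ the circuit equations are thus

$$\dot\chi_a+\frac\omega Q\chi_a+j_a=\dot f_a+\xi_a. \tag{2.4}$$

Here $j_a$ is the current or voltage taken by the network, and $Q$ is the intrinsic quality factor. The $\xi_a$ are independent Johnson noises of one-sided spectral density $4k_BT\omega/Q$. The strength of the drive is

$$\sum_af_a^2=2U\eta(h),\qquad \eta(h)=\frac{\|\Pi\,h\mathbf F_0\|^2}{\|\mathbf F_0\|^2}. \tag{2.5}$$

We call the quadratic form $\eta$ the coupling.

Consider a wave $h=Ae\cos\omega t$. The polarization tensor $e$ has eigenvalues $1,-1,0$, so that $|e|^2\equiv\operatorname{tr}e^2=2$. Any apparatus attached to the ports sees the wave only through $\dot f+\xi$. The best signal-to-noise ratio is therefore that of the matched filter for this quantity, and an ideal read-out attains it:

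$$\mathrm{SNR}^2=\frac{\omega Q\,t_{obs}\,UA^2}{2k_BT}\,\eta(e). \tag{2.6}$$

At resonance the dissipated power is $\omega QUA^2\eta(e)$. The threshold of [1] equates the energy dissipated during $t_{obs}$ to $k_BT$, which gives

$$A_{noise}=\left[\frac{k_BT}{\omega Q\,t_{obs}\,U\,\eta(e)}\right]^{1/2}. \tag{2.7}$$

The same form limits broadband absorption, by an argument like the one used for axions in [12]. Describe the losses and an arbitrary passive network together by a positive-real matrix $N(s)$. Let $f$ now denote the amplitude of the drive, and put $Y(s)=f^T[s+N(s)]^{-1}f$. The absorbed power is $\frac12\omega^2\operatorname{Re}Y(i\omega)$.

Passivity gives $\operatorname{Re}Y\ge0$ in the right half-plane and $sY(s)\le|f|^2$ for $s>0$. Letting $s\to\infty$ in the Poisson representation of $\operatorname{Re}Y$ yields $\int_0^\infty\operatorname{Re}Y(i\omega)\,d\omega\le\frac\pi2|f|^2$. The incident flux is $c^3\omega^2A^2/32\pi G$, so the absorption cross-section obeys

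$$\int_0^\infty\sigma\,\frac{d\omega}{2\pi}\le\frac{8\pi GU}{c^3}\,\eta(e). \tag{2.8}$$

Two averages of $\eta$ are of interest. Let $e_1,\dots,e_5$ be an orthonormal basis of the symmetric traceless matrices. Rotations act irreducibly on this space, so the average over directions and polarizations is

$$\bar\eta=\frac25\sum_{\alpha=1}^5\eta(e_\alpha). \tag{2.9}$$

For a source on the $z$ axis, with unknown polarization angle or with circular polarization, the relevant quantity is

$$\eta_z=\tfrac12[\eta(e_+)+\eta(e_\times)]. \tag{2.10}$$

In the detector of [1] the only port field is the bias field with its sign reversed in one condenser. Hence

$$\eta(h)=\tfrac14(h_{xx}-h_{yy})^2,\qquad\bar\eta=\tfrac15,\qquad\eta_z=\tfrac12. \tag{2.11}$$

## 3. General Limits on the Coupling

It is immediate from (2.5) that $\eta(e)\le1$. The detector (2.11) reaches this value for its best wave, so any gain must come from the other directions and polarizations.

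Suppose first that there is a single output. Then $\eta$ is the square of a linear form, and

$$\sum_\alpha\eta(e_\alpha)=\max_{|h|=1}\eta(h).$$

The eigenvalues of a traceless $h$ with $|h|=1$ have squares at most 2/3, so $\bar\eta\le4/15$.

If the circuit is balanced, we may subtract any multiple of the identity from $h$ in (2.5). Subtracting the mean of the extreme eigenvalues gives $\eta(h)\le\frac14(h_{max}-h_{min})^2\le\frac12|h|^2$. In addition, $\eta(e_+)+\eta(e_\times)$ is the maximum of $\eta$ over the polarization angle, and is at most 1. For a single output we therefore have

$$\bar\eta\le\tfrac4{15}\ \text{ in general},\qquad\bar\eta\le\tfrac15\ \text{ if balanced},\qquad\eta_z\le\tfrac12. \tag{3.1}$$

Combining ports into one output with phase shifts produces a convex combination of such forms. So does sharing the energy among independent single-output devices. Neither evades (3.1). The detector of [1] is thus the best balanced circuit with one output.

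We turn to arbitrarily many ports. Let $\{e_\alpha\}$ be either the five basis matrices or the pair $e_+,e_\times$. Every electric field in $\mathcal X$, extended by zero inside the conductors, is a gradient in the whole of space. Every magnetic field is divergence-free. The Fourier component with wave vector along the unit vector $\mathbf n$ therefore lies in the range of

$$P_{\mathbf n}=\mathbf n\mathbf n^T\ \text{ (electric)},\qquad P_{\mathbf n}=1-\mathbf n\mathbf n^T\ \text{ (magnetic)}.$$

We treat the two cases separately and introduce the numbers

$$M=\max_{|\mathbf v|=1}\sum_\alpha|e_\alpha\mathbf v|^2,\qquad m=\max_{|\mathbf v|=|\mathbf n|=1}\sum_\alpha|P_{\mathbf n}e_\alpha\mathbf v|^2\le M. \tag{3.2}$$

Put $\mathbf W_\alpha=\Pi e_\alpha\mathbf F_0$ and $\mathbf D=\sum_\alpha e_\alpha\mathbf W_\alpha$. Since $\Pi$ is an orthogonal projector, the sum to be bounded can be written in two ways:

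$$S\equiv\|\mathbf F_0\|^2\sum_\alpha\eta(e_\alpha)=\int w\sum_\alpha|\mathbf W_\alpha|^2\,d^3x=\int w\,\mathbf D\cdot\mathbf F_0\,d^3x. \tag{3.3}$$

For any unit vector $\mathbf v$ we have $\mathbf v\cdot\mathbf D=\sum_\alpha(e_\alpha\mathbf v)\cdot\mathbf W_\alpha$. The Schwarz inequality then gives, at every point,

$$|\mathbf D|^2\le M\sum_\alpha|\mathbf W_\alpha|^2. \tag{3.4}$$

The same argument applies to the real and imaginary parts of the Fourier transforms, where $e_\alpha\mathbf v$ may be replaced by $P_{\mathbf n}e_\alpha\mathbf v$. By Plancherel's theorem,

$$\int|\mathbf D|^2d^3x\le m\int\sum_\alpha|\mathbf W_\alpha|^2d^3x. \tag{3.5}$$

Inequality (3.5) has the better constant, but holds only with a uniform weight. We therefore split $w=w_*+(w-w_*)$, with $w_*=\varepsilon_0$ in the electric case and $w_*=1/\mu_0K$ in the magnetic case. In both cases $\beta=w/w_*$ lies between 1 and $K$. Applying (3.5) to the first part and (3.4) to the second,

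$$S\ge\int\left(\frac{w_*}m+\frac{w-w_*}M\right)|\mathbf D|^2d^3x=\int\frac{w|\mathbf D|^2}{\Theta(\beta)}\,d^3x,\qquad\Theta(\beta)=\frac{Mm\beta}{M+m(\beta-1)}. \tag{3.6}$$

The last expression in (3.3) now gives

$$S^2\le\int\frac{w|\mathbf D|^2}{\Theta(\beta)}\,d^3x\int\Theta(\beta)\,w|\mathbf F_0|^2d^3x\le S\int\Theta(\beta)\,w|\mathbf F_0|^2d^3x.$$

The function $\Theta$ is nondecreasing because $m\le M$. We obtain the basic inequality

$$\sum_\alpha\eta(e_\alpha)\le\frac{\int\Theta(\beta)\,w|\mathbf F_0|^2d^3x}{\int w|\mathbf F_0|^2d^3x}\le\frac{MmK}{M+m(K-1)}. \tag{3.7}$$

It remains to evaluate $M$ and $m$. For the five basis matrices, $\sum_\alpha(\mathbf n\cdot e_\alpha\mathbf v)^2$ is the squared norm of the symmetric traceless part of $\mathbf n\mathbf v^T$. For unit vectors this gives

$$\sum_\alpha(\mathbf n\cdot e_\alpha\mathbf v)^2=\tfrac12+\tfrac16(\mathbf n\cdot\mathbf v)^2,\qquad\sum_\alpha|e_\alpha\mathbf v|^2=\tfrac53. \tag{3.8}$$

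The second identity follows by summing the first over three orthogonal $\mathbf n$. Thus $M=5/3$. The constant $m$ is $2/3$ in the electric case and $5/3-1/2=7/6$ in the magnetic case.

For the pair $e_+,e_\times$ the two sums in (3.8) are $|\mathbf n_\perp|^2|\mathbf v_\perp|^2$ and $2|\mathbf v_\perp|^2$, where $\perp$ denotes the part in the $xy$ plane. Thus $M=2$, with $m=1$ in the electric case and $m=2$ in the magnetic case.

Substituting in (3.7), we find that for every geometry

$$\boxed{\ \text{condensers:}\qquad\bar\eta\le\frac{4K}{6K+9},\qquad\eta_z\le\frac K{K+1}\ } \tag{3.9}$$

$$\boxed{\ \text{coils:}\qquad\bar\eta\le\frac{14K}{21K+9},\qquad\eta_z\le1\ } \tag{3.10}$$

With both kinds of bias, $\eta$ is at most the mean of the electric and magnetic couplings, weighted by their energies. Hence $\bar\eta\le7/15$ for every circuit in vacuo, and $\bar\eta<2/3$ for every circuit.

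## 4. The Optimal Circuits in Vacuo

Take several well separated thin plane condensers, with normals $\mathbf n_j$ and capacitances $C_j$. Ground one plate of each. Join the other plate, through an inductance $1/\omega^2C_j$, to a common insulated node, and charge that node.

Condenser $j$ holds the fraction $p_j=C_j/\sum_iC_i$ of the energy. The fields of the condensers are mutually orthogonal. Only the total charge is fixed, so $\mathcal X$ is the part of their span orthogonal to $\mathbf F_0$. In the limit of thin gaps, (2.5) becomes

$$\eta(h)=\sum_jp_j(\mathbf n_j\cdot h\mathbf n_j)^2-\Big(\sum_jp_j\,\mathbf n_j\cdot h\mathbf n_j\Big)^2. \tag{4.1}$$

Two equal condensers at right angles give back (2.11).

Now take six equal condensers, normal to the axes through the vertices of an icosahedron. Averages over these vertices coincide with averages over the sphere for polynomials of degree at most five. In particular,

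$$\langle\mathbf n\cdot h\mathbf n\rangle=0,\qquad\langle(\mathbf n\cdot h\mathbf n)^2\rangle=\tfrac2{15}|h|^2,\qquad\langle|h\mathbf n|^2\rangle=\tfrac13|h|^2. \tag{4.2}$$

Hence $\eta(e)=4/15$ for every direction and polarization. This is the bound (3.9) at $K=1$.

Six condensers in fact suffice for any distribution of sources. Consider an arbitrary balanced system of conductors in vacuo. Let $dp(\mathbf n)$ be the normalized distribution of its bias energy over the directions of the wave vector. Projecting $h\mathbf F_0$ onto all gradients multiplies each Fourier component of $\mathbf F_0$ by $\mathbf n\cdot h\mathbf n$. Since $\mathcal X$ consists of gradients orthogonal to $\mathbf F_0$,

$$\eta(h)\le\int(\mathbf n\cdot h\mathbf n)^2dp-\Big(\int\mathbf n\cdot h\mathbf n\,dp\Big)^2. \tag{4.3}$$

We use the following result of Reznick [13]: a ternary quartic in the closed convex cone generated by fourth powers of real linear forms is a sum of at most six such powers. Apply it to $\int(\mathbf n\cdot\mathbf y)^4dp(\mathbf n)$. It provides at most six directions $\mathbf n_j$ and weights $p_j\ge0$ with the same fourth moments as $dp$. By contraction, the second moments and the total weight also agree, so (4.1) equals the right side of (4.3).

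Thus *for every balanced condenser circuit in vacuo there is a circuit of at most six ideal plane condensers, with the same energy, which couples at least as strongly to every wave.* The number six cannot be lowered. With five condensers the form (4.1) has rank at most four, whereas the isotropic form has rank five.

Superconducting coils allow a larger coupling, because one volume can carry several independent fields. Put $\varrho^2=x^2+y^2$ and $q=\min(1,\varrho^{-2})$, and consider

$$\mathbf A_0=\tfrac12q\,(-y,x,0),\qquad\mathbf A_1=qy\,\hat{\mathbf z},\qquad\mathbf A_2=-qx\,\hat{\mathbf z}. \tag{4.4}$$

These potentials describe a solenoid of unit radius and two saddle windings on the same cylinder. Inside the cylinder the fields are $\hat{\mathbf z},\hat{\mathbf x},\hat{\mathbf y}$. Outside, $\mathbf B_0=0$ and $|\mathbf B_{1,2}|=\varrho^{-2}$. The three fields are orthogonal, and each saddle field has equal energies inside and outside.

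To obtain a finite device, multiply (4.4) by $\zeta(z/\ell)\zeta(\varrho/\sqrt\ell)$. Here $\zeta$ is smooth, equals 1 near the origin and vanishes outside $(-1,1)$. The windings are defined by $\mathbf J_a=\operatorname{curl}(w\mathbf B_a)$. The new fields equal $\zeta(z/\ell)$ times the old ones, up to terms of squared norm $O(1)$, while their own squared norms are of order $\ell$.

Put the bias in the solenoid, and let its axis be $\mathbf n$. As $\ell\to\infty$, the projection of $h\mathbf B_0$ on the three fields has relative squared norm

$$(\mathbf n\cdot h\mathbf n)^2+\theta\left[|h\mathbf n|^2-(\mathbf n\cdot h\mathbf n)^2\right], \tag{4.5}$$

where $\theta=\frac12$ is the fraction of the saddle energy lying in the bore.

Place six such units, with disjoint fields, along the icosahedral axes. Connect the solenoids in a ring carrying a persistent current, and tune each winding with a condenser across it. Only the total flux of the ring is fixed, so the circuit is balanced. No signal is lost by this, since $(\mathbf F_0,h\mathbf F_0)=0$ by (4.2). Averaging (4.5) gives

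$$\eta(e)=\tfrac4{15}+\tfrac25\theta. \tag{4.6}$$

For $\theta=\frac12$ this is $7/15$ for every wave, which is the bound (3.10) at $K=1$.

For a source of known direction we use a flat coil with two crossed windings. Let $\tau(z)=z$ for $|z|\le1$ and $\tau=\operatorname{sign}z$ otherwise, and set

$$\mathbf A_0=-\tau\,\zeta(|\mathbf x|/\ell)\,\hat{\mathbf y},\qquad\mathbf A_1=\tau\,\zeta(|\mathbf x|/\ell)\,\hat{\mathbf x}. \tag{4.7}$$

In the slab $|z|<1$ the leading fields are $\zeta\hat{\mathbf x}$ and $\zeta\hat{\mathbf y}$, with squared norms of order $\ell^2$. The remaining terms have squared norm $O(\ell)$. The coupling therefore tends to $h_{xx}^2+h_{xy}^2$, which equals 1 for every polarization tensor of a wave along $z$.

Two such coils in a persistent ring, biased along $x$ and along $y$, form a balanced circuit. Nothing is lost in the limit, because $h_{xx}+h_{yy}=0$ for these waves. Thus $\eta_z\to1$.

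## 5. The Optimal Circuits in the Presence of Matter

Let the six solenoids be embedded in a medium of permeability $K$, with their bores left empty. We keep the same fields $\mathbf B_a$ and change the currents accordingly. The exterior energy is divided by $K$, so $\theta=K/(K+1)$, and (4.6) gives

$$\eta(e)=\frac{10K+4}{15(K+1)}=\frac{14K}{21K+9}\left[1-\frac{6(K-1)}{35K(K+1)}\right]. \tag{5.1}$$

The largest value of $(K-1)/[K(K+1)]$ is $3-2\sqrt2$. The bracket therefore exceeds 0.97 for all $K\ge1$. It equals 1 at $K=1$ and tends to 1 as $K\to\infty$.

For dielectrics the bounds (3.9) can be approached at every $K$. The optimal bias is a charge spread through the dielectric, so we first show how to realize it with finitely many conductors. Connecting wires are idealized, as in [1].

Let a ball or finite cylinder $\Omega$ have $\varepsilon=K$, with vacuum outside. Let $\phi_0$ be a Lipschitz potential vanishing outside $\Omega$. Cover a fixed bounded neighbourhood $\Omega'$ of $\bar\Omega$ by cubic cells of side $d$. At the centre $\mathbf x_j$ of each cell put a spherical electrode of radius $r=d^2$.

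The electrodes centred in $\Omega$ are insulated, and charged so as to have potentials $\phi_0(\mathbf x_j)$. The others are the ports and have zero static potential. Among the potentials constant on each electrode, those of $\mathcal X$ form the orthogonal complement of those vanishing on the ports. The bias vanishes on the ports, so the circuit is balanced.

Two facts control the limit $d\to0$.

(i) A Lipschitz potential $u$ of finite energy can be changed into a potential $u_d$ which equals $u(\mathbf x_j)$ on electrode $j$, with $\|\nabla(u_d-u)\|\to0$. It suffices to interpolate within a distance $2r$ of each centre. The gradient stays bounded, and the volume affected is $O(r^3/d^3)$.

(ii) Let potentials $v_d$ of bounded energy vanish on the electrodes centred in an open subset of $\Omega'$. Then every weak limit of the $v_d$ vanishes in that subset. Indeed, along a ray from the centre of such an electrode, the Schwarz inequality gives $v_d^2\le r^{-1}\int(\partial_sv_d)^2s^2ds$. Integration over the cell gives

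$$\int_{cell}v_d^2\,d^3x\le\frac{d^3}{3r}\int_{cell}|\nabla v_d|^2d^3x=\frac d3\int_{cell}|\nabla v_d|^2d^3x.$$

The actual bias potential is $(\phi_0)_d-v_d$, where $v_d$ is the orthogonal projection of $(\phi_0)_d$ onto the potentials vanishing on all electrodes. By (i),

$$\|\nabla v_d\|^2=(\nabla v_d,\nabla\phi_0)+o(1).$$

This tends to zero by (ii), since $\nabla\phi_0$ vanishes outside $\Omega$. The bias field therefore converges in energy to $-\nabla\phi_0$.

Next take any $u$ as in (i). Let $v_d$ now be the projection of $u_d$ onto the potentials which are constant on each electrode and zero on the ports. The distance of $\nabla u_d$ from $\mathcal X$ is $\|\nabla v_d\|$, and $\|\nabla v_d\|^2=(\nabla v_d,\nabla u)+o(1)$. By (ii) every weak limit of $v_d$ vanishes in $\Omega'\setminus\bar\Omega$, and hence on $\partial\Omega$. It follows that

$$\limsup_{d\to0}\ \operatorname{dist}(\nabla u,\mathcal X)\le\sup_{v|_{\partial\Omega}=0}\frac{(\nabla u,\nabla v)}{\|\nabla v\|}. \tag{5.2}$$

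If $u$ is harmonic on both sides of $\partial\Omega$, the right side vanishes. In that case

$$\liminf_{d\to0}\eta(h)\ge\frac{(\nabla u,h\nabla\phi_0)^2}{\|\nabla u\|^2\,\|\nabla\phi_0\|^2}. \tag{5.3}$$

Now let $\Omega$ be the unit ball, and choose

$$\phi_0=\tfrac12(|\mathbf x|^2-1)\ \text{ in }\Omega,\qquad u=\tfrac12(\mathbf x\cdot h\mathbf x)\min(1,|\mathbf x|^{-5}). \tag{5.4}$$

The bias is that of a uniformly charged ball with a grounded surface. The signal $u$ is a quadrupole potential, harmonic on both sides of the surface. Inside the ball $\nabla u=h\mathbf x=h\nabla\phi_0$.

Put $I=\int_\Omega|h\mathbf x|^2d^3x=4\pi|h|^2/15$. By Green's formula the integral of $|\nabla u|^2$ is $2\oint u^2dS$ inside and $3\oint u^2dS$ outside. Omitting the common factor $\varepsilon_0$,

$$(\nabla u,h\nabla\phi_0)=KI,\qquad\|\nabla u\|^2=(K+\tfrac32)I,\qquad\|\nabla\phi_0\|^2=\tfrac{4\pi}5K.$$

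The right side of (5.3) is then $2K|h|^2/(6K+9)$. Its average already equals the upper bound (3.9), so

$$\eta(e)\to\frac{4K}{6K+9}\qquad\text{for every direction and polarization.} \tag{5.5}$$

Thus *a uniformly charged dielectric ball, read by electrodes around its surface, is an optimal electric antenna for every value of the dielectric constant.*

For a wave along $z$ with $h=e$, take for $\Omega$ the cylinder $\varrho<1$, $|z|<\ell$, and choose

$$\phi_0=\tfrac12(\varrho^2-1)\,\zeta(z/\ell)\ \text{ in }\Omega,\qquad u=\tfrac12(\mathbf x\cdot e\mathbf x)\min(1,\varrho^{-4})\,\zeta(z/\ell). \tag{5.6}$$

In each cross-section $u$ is harmonic on both sides of $\varrho=1$. Only the $z$ derivatives therefore contribute to the right side of (5.2). They are smaller than $\|\nabla u\|$ by a factor $O(1/\ell)$, so (5.3) holds up to an error which vanishes as $\ell\to\infty$.

Let $I=\int_\Omega\varrho^2\zeta^2d^3x$. We have $|e\mathbf x|=\varrho$, and the integrals of $|\nabla_\perp u|^2$ inside and outside are equal. To leading order the three products are $KI$, $(K+1)I$ and $KI$. Letting first $d\to0$ and then $\ell\to\infty$, we obtain

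$$\eta_z\to\frac K{K+1}. \tag{5.7}$$

Both bounds in (3.9) are therefore sharp.

## 6. Application and Discussion

The suprema found above are as follows.

| Class of circuits | All-sky coupling $\bar\eta$ | Known direction $\eta_z$ |
|---|---|---|
| Balanced, one output (attained by [1]) | $1/5$ | $1/2$ |
| Condensers in vacuo | $4/15$ | $1/2$ |
| Air-core coils, or any circuit in vacuo | $7/15$ | $1$ |
| Condensers with $\varepsilon\le K$ | $\dfrac{4K}{6K+9}$ | $\dfrac K{K+1}$ |
| Coils with $\mu\le K$ | between $\dfrac{10K+4}{15(K+1)}$ and $\dfrac{14K}{21K+9}$ | $1$ |
| All circuits | $2/3$ | $1$ |

One entry is not exact. For coils with $1<K<\infty$ we have not closed the gap, which is below 3%.

The minimum of $\eta(e)$ over all waves cannot exceed its mean, and our all-sky designs are isotropic. From the second row on, the middle column therefore also gives the best coupling that can be guaranteed for every wave. For the detector (2.11) this guaranteed coupling is zero.

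The table settles the suggestion of [1] about many condensers. In vacuo and at fixed energy they bring no gain for a source of known direction, and at most a factor 4/3 over the sky. Six are always enough. Larger gains require coils or dielectrics. A ball with $K=10$ already gives $\bar\eta=40/69$, which is 2.9 times the value (2.11).

For a numerical comparison we take the superconducting parameters of [1]: $T=4$ K, $\omega=2\pi\times60$ s$^{-1}$, $t_{obs}=10^7$ s and $U=CV_0^2/4=2.5\times10^7$ J. Our $Q$ is twice their $\mathcal Q$, so $Q=2\times10^6$. Equation (2.7) gives

$$A_{noise}=1.7\times10^{-23}\,\eta^{-1/2}. \tag{6.1}$$

At $\eta=1$ this is the value that follows from eqs. (6.7), (6.38) and (6.42) of [1]. Their printed eq. (6.44) is larger by $\sqrt2$, and we compare with the smaller value.

With $\eta=\bar\eta$ the threshold is $3.8\times10^{-23}$ for two condensers, $2.5\times10^{-23}$ for the air-core solenoids and $2.1\times10^{-23}$ at the absolute limit. Likewise, by (2.8), no passive circuit has a sky-averaged integrated cross-section above $16\pi GU/3c^3$.

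The same constants limit circuits whose stored field oscillates. In a lossless reciprocal $LC$ network in vacuo, the normal modes have electric patterns $\mathbf E_l$ and magnetic patterns $\mathbf B_l$, and each set can be taken orthonormal. The wave couples a pump mode 0 to a mode $l$ of nearly equal frequency with the coefficient

$$\kappa_l=(\mathbf E_l,e\mathbf E_0)+(\mathbf B_l,e\mathbf B_0).$$

This is the long-wavelength form of the coefficient in eqs. (13)–(14) of [9]. The triangle inequality, together with (3.9) and (3.10) at $K=1$, bounds its sky average:

$$\sum_l\overline{\kappa_l^2}\le\left(\sqrt{\tfrac4{15}}+\sqrt{\tfrac7{15}}\right)^2=\frac{11+4\sqrt7}{15}. \tag{6.2}$$

This bound is also sharp. In each icosahedral system of Sect. 4, the six fields $\mathbf F_0$ and $\Pi e_\alpha\mathbf F_0$ become orthogonal in the limit, and the last five have equal norms. Join corresponding normalized electric and magnetic terminals through ideal transformers of equal ratio. This gives six degenerate modes in which the two terms of $\kappa_l$ are proportional and of the same sign, which is the case of equality.

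All these comparisons are at equal $U$, $Q$ and $T$. They do not optimize the size of the apparatus, and several of the optima are limits of long coils or fine electrodes. In real materials, losses, breakdown and saturation will decide which class is preferable. If electrostriction multiplies the local coupling by a factor $\gamma(\mathbf x)$, the proof of Sect. 3 still applies. It inserts $\gamma^2$ in the numerator of the middle term of (3.7), and the coupling of a homogeneous ball is multiplied by the same factor.

The essential hypothesis is free fall. For solid bodies it requires frequencies well above the relevant acoustic resonances [5,6], so (6.1) serves only as a comparison with [1] on its own terms. Detectors which exploit mechanical resonance or leverage [14,15] lie outside our bounds. Within free fall, the table gives the largest gain that can be obtained by rearranging the circuit.
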